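\documentclass[twocolumn,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ld}{\mathcal{L}^\dagger}

\begin{document}

\title{Complete melting of the spatial-temporal order under quantum fluctuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nie and Zheng [arXiv:2411.04687] studied bosons in a lossy cavity pumped by a travelling wave. Within a cumulant closure, they found that the spatial-temporal lattice survives in the fluctuation of the cavity field. We determine the long-time fate of this system without any closure, for every atom number $N$, detuning and pump strength. We prove that all spatial correlations vanish in time-averaged mean square, and that the photon number approaches the non-oscillating value for $N$ independent scatterers. Every atom acquires the momentum $(3\kappa\eta^2t/2\omega^2)^{1/3}$, with no collective enhancement. For a fast cavity we also bound the total lifetime of the order explicitly. Thus the order of all three mean-field phases is transient, even in single runs.
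\end{abstract}

\maketitle

\section{Introduction}

Ultracold atoms in a pumped optical cavity can organize into a lattice that they create themselves \cite{Ritsch,Mivehvar}. Since photons leak out, the lattice need not be stationary. Limit cycles have been observed \cite{Kongkhambut}. A unidirectional pump gives the self-accelerating grating of the collective atomic recoil laser \cite{Bonifacio,Kruse} and, for a condensate, a sequence of superradiant pulses \cite{Piovella}.

Such dynamics is usually computed in mean-field theory, although fluctuations can take over at long times. This has been shown for other cavity models by Keldysh theory \cite{ZhengCooper}, by matrix product states and expansions around mean field \cite{Halati,Bezvershenko}, and by phase-space and finite-size simulations \cite{Orso,Nguyen}. Effective atom-only master equations have been developed for the same purpose \cite{Jaeger,Schmit}. These approaches are approximate or numerical.

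Zhang \textit{et al.} \cite{Zhang} predicted that a condensate pumped by a travelling wave forms a spatial-temporal lattice, whose depth oscillates periodically. Nie and Zheng \cite{Nie} added quantum fluctuation through a cumulant closure. In their numerical solution the mean field disappears after one pulse while the photon number keeps oscillating, and the other two mean-field phases remain qualitatively unchanged. Whether any of this order lasts under the exact evolution was not settled.

In this paper, we prove that none of it does. The photon loss produces entropy, whereas the entropy that the atoms can hold grows only logarithmically in time. We show that these two facts force the atoms to separate in momentum and to decorrelate in position. For a fast cavity this gives an explicit bound on the lifetime of the order (Theorem 1). For the full master equation it gives the exact asymptotic momentum and photon number (Theorem 2). Neither theorem assumes weak pumping or a truncation to a few momentum states.

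\section{The setup and model}

We use the model of Refs.~\cite{Zhang,Nie}. There are $N$ bosons with positions $x_j$ and integer momenta $p_j$, in units of the photon momentum. The operator $e_j=e^{\ii x_j}$ raises $p_j$ by one, $c_i$ annihilates an atom of momentum $i$, and $n=a^\dagger a$ counts cavity photons. With recoil frequency $\omega>0$, detuning $\Delta$ and coupling $\eta>0$,
\begin{gather}
H=-\Delta n+K+V,\qquad K=\omega\sum_jp_j^2,\\
V=\eta(a^\dagger L+aL^\dagger),\quad L=\sum_je_j=\sum_ic^\dagger_{i+1}c_i .
\end{gather}
Writing $\D_A\rho=A\rho A^\dagger-\frac12\{A^\dagger A,\rho\}$, the master equation with $\kappa>0$ is
\begin{equation}
\partial_t\rho=-\ii[H,\rho]+2\kappa\D_a\rho .\label{full}
\end{equation}
We denote its Heisenberg generator by $\Ld$ and the reduced atomic state by $\varrho$, and set $z=\Delta+\ii\kappa$. Note that $\|L\|=N$ and $[L,L^\dagger]=0$.

The initial state is any state in which finitely many momenta and photon numbers are occupied. This includes the seeded condensate of Ref.~\cite{Nie}. Since $V$ changes $n$ and $p_j$ by one unit and grows only as $\sqrt n$, all their moments stay finite at finite times.

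Spatial order is measured by the Fourier coefficients $\av{e^{\ii k\cdot x}}$, $k\in\mathbb Z^N\setminus\{0\}$, of the joint distribution of positions. They all vanish exactly when the positions are independent and uniform. In particular,
\begin{equation}
\av{L^\dagger L}=N+N(N-1)\av{e_1^\dagger e_2}.\label{LL}
\end{equation}
A grating of finite contrast has $L^\dagger L\sim N^2$. As $L^\dagger L$ is positive, this cannot be cancelled by averaging over runs with random phases or pulse times. The decay of $\av{e_1^\dagger e_2}$ therefore also excludes order in typical single runs.

\section{Mean-field analysis}

We recall the earlier predictions, for comparison only. Replacing $a$ by $\alpha=\av a$ and letting it follow the atoms gives three phases \cite{Zhang}. For $\Delta<0$ there is a uniformly accelerating spatial lattice. For $\Delta>0$ and weak pumping there is the spatial-temporal lattice, in which the condensate climbs the momentum ladder pulse by pulse. Stronger pumping gives a dephasing phase with irregular emission. The closure of Ref.~\cite{Nie} retains collective emission in all three.

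As the atoms speed up, the Doppler shift changes the detuning to $\Delta-2\omega p$. For perfectly bunched atoms at large $p$, one has $\partial_tp\simeq Nc/p^2$, so that \cite{Kruse}
\begin{equation}
p\simeq(3Nct)^{1/3},\qquad c=\frac{\kappa\eta^2}{2\omega^2}.\label{carl}
\end{equation}
The factor $N$ is the signature of collective emission. We will see that it is absent from the exact asymptotics.

\section{Beyond mean field}

Instead of closing the hierarchy of moments, we use two inequalities for the whole atomic state. Below, $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the operator, trace and Hilbert--Schmidt norms.

\subsection{A state that commutes with the jump operator has no order}

The free evolution has period $t_r=2\pi/\omega$. Let $I=[t_0,t_0+t_r]$ and let $[\cdots]_I$ be the time average over $I$. Let $\sigma_t\ge0$ be a permutation-invariant atomic operator with $\Tr\sigma_t\le1$, and put
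\begin{equation}
R=\int_I\|\partial_t\sigma+\ii[K,\sigma]\|_1\,dt .
\end{equation}
Throughout $I$, $\sigma_t$ is within trace distance $R$ of the freely evolved $\sigma_{t_0}$. Let $W_{\rm res}$ be the average of $e^{\ii Kt}We^{-\ii Kt}$ over a period, that is, the part of $W$ that conserves $K$. Then
\begin{equation}
\big|[\Tr\sigma W]_I-\Tr\sigma_{t_0}W_{\rm res}\big|\le R\|W\| .\label{res}
\end{equation}

Consider $B=\sum_je_jF(p_j)$, where $|F|\le1$ and $\big||F(p)|^2-|F(p-1)|^2\big|\le\varsigma$. Suppose that $|F|\ge F_0>0$ on all momenta occupied in $\sigma_{t_0}$, and put $D=[\,\|[B,\sigma]\|_1]_I$. We claim that, if $k\ne0$ has $s$ nonzero entries and $|g(p_1,\dots,p_N)|\le1$,
\begin{equation}
\big[\,|\Tr\sigma e^{\ii k\cdot x}g|^2\big]_I\le sF_0^{-4}(D+\varsigma+5R).\label{spread}
\end{equation}

The proof is a positive-commutator argument in the spirit of Ref.~\cite{Mourre}. Let $\pi_m$ be the weight of $k\cdot p=m$ in $\sigma_{t_0}$. To bound $\max_m\pi_m$ we may relabel the atoms and reverse $k$, so that $k_1>0$. Define the step functions $G=\mathbf 1(k\cdot p>m)$ and $G_j=e_j^\dagger Ge_j=\mathbf 1(k\cdot p+k_j>m)$, and write $F_j=F(p_j)$. For $Y=F_1^*e_1^\dagger G$, direct calculation shows that $-[B,Y]$ equals
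\begin{equation}
W=|F_1|^2(G_1-G)+\sum_{j\ne1}F_1^*e_1^\dagger e_jF_j(G_j-G)
\end{equation}
plus the term $(|F(p_1)|^2-|F(p_1-1)|^2)G$, whose norm is at most $\varsigma$. We have $\|W\|\le s$ and $|\Tr\sigma[B,Y]|\le\|[B,\sigma]\|_1$. Equation~(\ref{res}) then gives
\begin{equation}
|\Tr\sigma_{t_0}W_{\rm res}|\le D+\varsigma+sR .
\end{equation}

The first term of $W$ contributes at least $F_0^2\pi_m$. The operator $e_1^\dagger e_j$ conserves $K$ only when $p_1-p_j=1$. By the Cauchy--Schwarz inequality and permutation invariance, each of the $s-1$ remaining terms contributes at most $\pi_*$ in modulus, where $\pi_*$ is the weight of $p_1-p_2=1$.

To bound $\pi_*$, take $k=(1,-1,0,\dots)$ and $m=1$. Then $G_2-G$ is supported on $p_1-p_2=2$, so the second term has no resonant part and $F_0^2\pi_*\le D+\varsigma+2R$. Inserting this for general $k$, we obtain
\begin{equation}
\max_m\pi_m\le sF_0^{-4}(D+\varsigma+3R).\label{pim}
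\end{equation}

Finally, under free evolution $\Tr\sigma e^{\ii k\cdot x}g$ is a Fourier series in time. The sector $k\cdot p=m$ contributes the frequency $\omega(2m+k\cdot k)$, with squared amplitude at most $\pi_m\pi_{m+k\cdot k}$. By Parseval's identity its mean square is at most $\max_m\pi_m$. The deviation from free evolution adds at most $2R$, which proves Eq.~(\ref{spread}).

\subsection{Entropy production controls the commutator}

Let $\sigma>0$ act on a finite-dimensional space, with eigenvalues $\lambda_a$. Using $x\ln(x/y)\ge(\sqrt x-\sqrt y)^2+x-y$ in its eigenbasis,
\begin{align}
\Sigma_A(\sigma)&\equiv-\Tr[(\D_A\sigma)\ln\sigma]=\sum_{a,b}|A_{ab}|^2\lambda_b\ln\frac{\lambda_b}{\lambda_a}\nonumber\\
&\ge\|[A,\sqrt\sigma]\|_2^2-\Tr\sigma[A,A^\dagger].
\end{align}
Since $[A,\sigma]=[A,\sqrt\sigma]\sqrt\sigma+\sqrt\sigma[A,\sqrt\sigma]$, it follows that
\begin{equation}
\|[A,\sigma]\|_1^2\le4\Tr\sigma\,\big\{\Sigma_A(\sigma)+\Tr\sigma[A,A^\dagger]\big\}.\label{ent}
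\end{equation}
Such comparisons between entropy production \cite{Spohn} and skew information \cite{WY} are standard \cite{KT}. The idea of using a limited entropy budget to constrain a many-body state comes from the theory of hydrodynamic limits \cite{GPV}.

\section{Melting in a fast cavity}

References~\cite{Zhang,Nie} neglect the atomic frequencies in comparison with the cavity scale $|z|$. In this regime $a=\eta L/z$, and the atoms obey
\begin{gather}
\partial_t\varrho=-\ii[K+\chi L^\dagger L,\varrho]+\Gamma\D_L\varrho,\label{fast}\\
\chi=\Delta\eta^2/|z|^2,\qquad\Gamma=2\kappa\eta^2/|z|^2 .\nonumber
\end{gather}
We take Eq.~(\ref{fast}) as the model in this section only. Let $\Omega=N(2|\chi|+\Gamma)$, and let $p_0$ be the initial value of $\av{|p_1|}$.

\medskip
\noindent\textbf{Theorem 1.} \textit{Divide $[0,T]$ into recoil periods $I$, with $T$ a multiple of $t_r$. Let $k\neq0$ have $s$ nonzero entries and put $q_I=[\,|\av{e^{\ii k\cdot x}}|^2]_I$. For all $N$, $\omega$, $\chi$ and $\Gamma>0$, the solution of Eq.~(\ref{fast}) satisfies}
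\begin{gather}
t_r\sum_Iq_I^2\le4s^2(1+5\Omega t_r)^2\,\frac{S_T}{\Gamma},\label{thm1}\\
S_T=N\big[1+\ln(1+2p_0+2\Omega T)\big].\nonumber
\end{gather}

To prove it, we first bound the entropy. Since $\|[L,|p_1|]\|\le1$, Eq.~(\ref{fast}) gives $\partial_t\av{|p_1|}\le\Omega$. A distribution on the integers with $\av{|p|}\le m$ has Shannon entropy at most $1+\ln(1+2m)$, by comparison with the weight $e^{-|p|/m}$. The entropy of $\varrho$ is at most that of its momentum distribution. By subadditivity it is at most $S_T$ at time $T$.

Because $[L,L^\dagger]=0$, integrating Eq.~(\ref{ent}) gives
\begin{equation}
\int_0^T\|[L,\varrho]\|_1^2\,dt\le\frac{4S_T}{\Gamma}.\label{budget}
\end{equation}
To justify the use of Eq.~(\ref{ent}), close the momentum ladder into a large ring and add to $\varrho$ a small multiple of the identity, which is stationary. The ring preserves both $[L,L^\dagger]=0$ and the bound on $\av{|p_1|}$. Then remove the identity and let the ring grow. The states converge in trace norm, because the Dyson series in $\chi$ and $\Gamma$ converges uniformly and each order is eventually independent of the ring size.

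The same property of $L$ implies $2\D_L\varrho=[L,\varrho]L^\dagger+L[\varrho,L^\dagger]$. Also $\|[L^\dagger L,\varrho]\|_1\le2N\|[L,\varrho]\|_1$. Hence
\begin{equation}
\|\partial_t\varrho+\ii[K,\varrho]\|_1\le\Omega\,\|[L,\varrho]\|_1 .
\end{equation}
So a state that produces little entropy moves almost freely, however strong the coupling. Equation~(\ref{spread}) with $F=1$ and $R\le\Omega t_rD$ gives $q_I\le s(1+5\Omega t_r)D$. Squaring, summing over $I$ and using Eq.~(\ref{budget}) proves the theorem.

Equation~(\ref{thm1}) says that the periods with $q_I>\delta$ have a total duration of at most $4s^2(1+5\Omega t_r)^2S_T/(\Gamma\delta^2)$. This grows only as $\ln T$. At fixed $N\chi/\omega$ and $N\Gamma/\omega$, order is therefore absent most of the time once $T\gg(N/\Gamma)\ln N$. In particular, no phase can have a lifetime exponential in $N$. Outside these periods, in mean square and up to errors that vanish with $\delta$,
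\begin{equation}
\alpha=0,\qquad\av n=\frac{N\eta^2}{|z|^2},\qquad g^{(2)}(0)=2-\frac1N .
\end{equation}
The last value follows from $\av{L^{\dagger2}L^2}=2N^2-N$ for independent uniform positions. This is the light of $N$ random scatterers.

\section{Melting in the full master equation}

Equation~(\ref{fast}) fails once the Doppler shift reaches $|z|$. We now return to Eq.~(\ref{full}) and make no approximation. Define
\begin{equation}
\bar p(t)=(3ct)^{1/3},\qquad n_\infty(t)=\frac{N\eta^2}{4\omega^2\bar p(t)^2},
\end{equation}
with $c$ from Eq.~(\ref{carl}). An overline on a function of time denotes its average over $[0,T]$.

\medskip
\noindent\textbf{Theorem 2.} \textit{For every $N\ge1$, real $\Delta$ and $\omega,\kappa,\eta>0$, the solution of Eq.~(\ref{full}) satisfies, as $T\to\infty$,}
\begin{gather}
\overline{|\av{e^{\ii k\cdot x}}|^2}\to0\quad\text{for every }k\ne0,\label{T2a}\\
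\big\langle\big(p_j/\bar p(T)-1\big)^2\big\rangle_{t=T}\to0\quad\text{for every }j,\label{T2b}\\
\Big(\,\overline{|\av n-n_\infty|}+\overline{|\alpha|^2}\,\Big)\Big/\,\overline{n_\infty}\to0 .\label{T2c}
\end{gather}

The absolute value in Eq.~(\ref{T2c}) is inside the time average. It excludes any lasting oscillation of the photon number, even one measured relative to the decaying trend.

The proof has five steps. We set $M=\bar p(T)$, so that $T\propto M^3$, and define $\|Y\|_T^2=\overline{\av{Y^\dagger Y}}$. Constants may depend on $N$, the parameters and the initial state, but not on $T$. A small number $\varepsilon$ will be sent to zero after $T\to\infty$. Constants called $C$ do not depend on $\varepsilon$, while those in $O(\cdot)$ may.

\subsection{Balance laws}

Suppose that $[Y,a]=0$ and $\Ld Y=\ii rzY+J$ with $r\ge1$. Then
\begin{align}
\partial_t\av{Y^\dagger Y}&=-2r\kappa\av{Y^\dagger Y}+2\operatorname{Re}\av{Y^\dagger J}\nonumber\\
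&\le-\kappa\av{Y^\dagger Y}+\av{J^\dagger J}/\kappa .\label{damp}
\end{align}
Taking $Y=a$ and $J=-\ii\eta L$ shows that $\av n$, and hence $\av V$, are bounded in time.

Let $P=\sum_jp_j$. The Hamiltonian conserves $P-n$, so $\partial_t\av{P-n}=2\kappa\av n$. Also $\partial_t\av H=2\kappa\Delta\av n-\kappa\av V$. With $\nu(t)=\int_0^t\av n\,dt'$, these give
\begin{align}
\av P_t&=2\kappa\nu+O(1),\label{balP}\\
\av K_t&=-\kappa\int_0^t\av V\,dt'+2\kappa\Delta\nu+O(1).\label{balK}
\end{align}
Both quantities change by $O(1)$ in a period, so it suffices to let $T$ run over multiples of $t_r$.

Now $\av P^2\le N\av K/\omega$ and $|\av V|\le2\eta N\av n^{1/2}$. Therefore $\nu^2\le C(1+\nu+\sqrt{t\nu})$, and
\begin{equation}
\nu\le C(1+t)^{1/3},\qquad\av K_t\le C(1+t)^{2/3}.\label{apriori}
\end{equation}
Applying Eq.~(\ref{damp}) to $Y=a^2$, $J=-2\ii\eta La$, and using $n^2=a^{\dagger2}a^2+n$, we find
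\begin{equation}
\|a\|_T,\ \|a^2\|_T,\ \|n\|_T\le C/M .\label{empty}
\end{equation}

\subsection{All atoms are fast}

Tracing Eq.~(\ref{full}) over the cavity gives $\|\partial_t\varrho+\ii[K,\varrho]\|_1\le4\eta N\av n^{1/2}$. We apply Eq.~(\ref{res}) to $W$ and to $W_{\rm res}$ in each period. For any atomic operator $W$ this yields
\begin{equation}
\big|\overline{\av{W-W_{\rm res}}}\big|\le C\|W\|/M .\label{pinch}
\end{equation}

Let $Q=\sum_{|i|\le\varepsilon M}c_i^\dagger c_{i+1}$. Then $\|Q\|\le N$, and $\|[K,Q]\|\le C\varepsilon M$ for large $M$. The exact equation
\begin{align}
\Ld(Qa)={}&\ii[K,Q]a+\ii zQa-\ii\eta QL\nonumber\\
&+\ii\eta\big([L,Q]n+[L^\dagger,Q]a^2\big)
\end{align}
has a left side with time average $O(1/T)$. Equation~(\ref{empty}) then gives $|\overline{\av{QL}}|\le C\varepsilon$. With $n_i=c_i^\dagger c_i$,
\begin{equation}
(QL)_{\rm res}=\sum_{|i|\le\varepsilon M}n_i(n_{i+1}+1)\ge\sum_{|i|\le\varepsilon M}n_i .
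\end{equation}
By Eq.~(\ref{pinch}), the mean number of atoms with $|p_j|\le\varepsilon M$ is at most $C\varepsilon$. Large momenta are controlled by Eq.~(\ref{apriori}) and Chebyshev's inequality. Thus, for large $M$,
\begin{equation}
\overline{\operatorname{Prob}\big(|p_j|/M\notin[\varepsilon,1/\varepsilon]\text{ for some }j\big)}\le C\varepsilon .\label{good}
\end{equation}

\subsection{Eliminating the cavity}

Choose smooth functions $u,u_1,u_2$ with values in $[0,1]$ and compact support in $\mathbb R\setminus\{0\}$. Let $u(y)=1$ for $\varepsilon\le|y|\le1/\varepsilon$, let $u_1=1$ near the support of $u$, and let $u_2=1$ near the support of $u_1$. Put $\phi=\prod_ju(p_j/M)$, $\phi_1=\prod_ju_1(p_j/M)$, and
\begin{gather}
f(p)=\frac{\eta\,u_2(p/M)}{z-\omega(2p+1)},\qquad A=\sum_je_jf(p_j),\nonumber\\
\tilde L=\sum_je_ju_2(p_j/M).
\end{gather}
The operator $A$ is the effective cavity field of Ref.~\cite{Jaeger}, restricted to fast atoms. It satisfies
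\begin{equation}
[K,A]=zA-\eta\tilde L .\label{KA}
\end{equation}
For large $M$, $\phi_1$ annihilates $L-\tilde L$ and its adjoint. Each finite difference of $f$, $\phi$ or $\phi_1$ gains a factor $1/M$, and operators of different atoms commute. Hence
\begin{gather}
A,\ [L,\phi_1],\ [L^\dagger,\phi_1]=O(M^{-1}),\nonumber\\
[L,A],\ [L^\dagger,A],\ [A,\phi]=O(M^{-2}),\label{sizes}\\
[A,A^\dagger]=O(M^{-3}).\nonumber
\end{gather}

We first show that $b=a-A$ is small. By Eq.~(\ref{KA}), $\Ld(\phi_1b)=\ii z\phi_1b+J$ with
\begin{align}
J={}&-\ii\eta\phi_1\big([L,A]a^\dagger+[L^\dagger,A]a\big)\nonumber\\
&+\ii\eta\big([L,\phi_1]a^\dagger+[L^\dagger,\phi_1]a\big)b .
\end{align}
Equation~(\ref{empty}) gives $\|a^\dagger b\|_T,\|ab\|_T=O(M^{-1})$, so $\|J\|_T=O(M^{-2})$. For large $M$, $\phi_1b$ annihilates the initial state. Integrating Eq.~(\ref{damp}), we obtain
\begin{equation}
\|\phi_1b\|_T=O(M^{-2}).\label{bsmall}
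\end{equation}
Therefore $\|Wb\|_T=O(M^{-2}\|W\|)$ for any atomic $W$ with $W=W\phi_1$. All products that multiply $b$ below have this property.

Let $\langle m|$ denote the photon Fock bras. We define a dressed atomic state by
\begin{gather}
\sigma=X\rho X^\dagger,\qquad X=SX_0,\\
X_0=\langle0|+A^\dagger\langle1|,\qquad S=\phi\,(1-\tfrac12A^\dagger A)+\psi .\nonumber
\end{gather}
The small correction $\psi$ compensates for the cutoff, and is constructed as follows. Let $h=\frac\eta2(A^\dagger\tilde L+\tilde L^\dagger A)$. It is a function of the momenta plus terms $e_l^\dagger e_jh_{jl}(p)$, $j\ne l$, with $h_{jl}=O(M^{-1})$. Let $p'$ be $p$ with $p_j$ raised and $p_l$ lowered by one. Then
\begin{equation}
[h,\phi]=\sum_{j\ne l}e_l^\dagger e_jh_{jl}(p)\,\{\phi(p)-\phi(p')\}.
\end{equation}
The bracket vanishes when $p_l=p_j+1$, since $\phi$ is symmetric. Moreover, $\zeta\mapsto u(\frac{p_j+\zeta}M)u(\frac{p_l-\zeta}M)$ is even about $\zeta=(p_l-p_j)/2$ and has second derivative $O(M^{-2})$. So the bracket is $O(M^{-2}|p_j-p_l+1|)$. We set
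\begin{equation}
\psi=-\sum_{j\ne l}e_l^\dagger e_jh_{jl}(p)\,\frac{\phi(p)-\phi(p')}{2\omega(p_j-p_l+1)},
\end{equation}
omitting the terms with zero denominator. Then
\begin{equation}
[K,\psi]=-[h,\phi],\qquad\psi=O(M^{-3}).\label{psi}
\end{equation}

Write $H_{\rm e}=H-\ii\kappa n=K-zn+V$. Using the adjoint of Eq.~(\ref{KA}), we have exactly
\begin{align}
X_0H_{\rm e}={}&KX_0+\eta(L-\tilde L)^\dagger\langle1|-2\ii\kappa A^\dagger\langle1|\nonumber\\
&+\eta A^\dagger L\langle0|+\sqrt2\,\eta A^\dagger L^\dagger\langle2| .
\end{align}
Multiply by $S$, which removes the second term, and substitute
\begin{gather}
\langle1|=A\langle0|+\langle0|b,\qquad\sqrt2\,\langle2|=A\langle1|+\langle1|b,\nonumber\\
\langle0|=X_0-A^\dagger\langle1| .\label{subs}
\end{gather}
The bra $\langle1|$ has $\|\cdot\|_T$ seminorm at most $\|a\|_T$. Equations~(\ref{empty}) and (\ref{bsmall}) thus give
\begin{equation}
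XH_{\rm e}=S\big(K+\eta A^\dagger\tilde L-2\ii\kappa A^\dagger A\big)X_0+O_T(M^{-3}),
\end{equation}
where $O_T$ refers to $\|\cdot\|_T$.

By Eq.~(\ref{KA}), the operator in parentheses equals $H_{\rm a}-\frac12[K,A^\dagger A]$, where $H_{\rm a}=K+h-\ii\kappa A^\dagger A$, and $[K,A^\dagger A]=O(M^{-1})$. When $S$ is moved to the right, its term $-\frac12\phi A^\dagger A$ cancels this commutator:
\begin{align}
&S\big(H_{\rm a}-\tfrac12[K,A^\dagger A]\big)-H_{\rm a}S\nonumber\\
&\qquad=-[K,\psi]-[h,\phi]+O(M^{-3})=O(M^{-3}).
\end{align}
Hence $XH_{\rm e}=H_{\rm a}X+O_T(M^{-3})$.

Similarly, $Xa=S(\langle1|+\sqrt2A^\dagger\langle2|)=AX+O_T(M^{-2})$ by Eqs.~(\ref{sizes}) and (\ref{subs}), and both $Xa$ and $AX$ are $O_T(M^{-1})$. We insert these relations in $\partial_t\rho=-\ii H_{\rm e}\rho+\ii\rho H_{\rm e}^\dagger+2\kappa a\rho a^\dagger$. Since $\overline{\|Y\rho Y'^\dagger\|_1}\le\|Y\|_T\|Y'\|_T$, the result is
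\begin{gather}
\partial_t\sigma=-\ii[K+h,\sigma]+2\kappa\D_A\sigma+E,\label{red}\\
\overline{\|E\|_1}=O(M^{-3}).\nonumber
\end{gather}
The form of this equation was derived perturbatively in Ref.~\cite{Jaeger}. What we need is the error bound, which is smaller than the scattering rate $M^{-2}$ and holds along the exact solution.

\subsection{Loss of spatial order}

Equation~(\ref{red}) acts within a box of momenta $|p_j|\le O(M)$, whose dimension is $O(M^N)$. On this space put $\tilde\sigma=\sigma+M^{-N-3}\mathbf 1$. It obeys Eq.~(\ref{red}) with an error of the same order. Both $\|\ln\tilde\sigma\|$ and the entropy $-\Tr\tilde\sigma\ln\tilde\sigma$ are $O(\ln M)$. Integrating the entropy balance over $T\propto M^3$ gives $\overline{\Sigma_A(\tilde\sigma)}\le O(M^{-3}\ln M)$. By Eqs.~(\ref{ent}) and (\ref{sizes}),
\begin{equation}
\overline{\|[MA,\sigma]\|_1^2}=O(M^{-1}\ln M).
\end{equation}

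We apply Eq.~(\ref{spread}) to $\sigma/2$, with $F$ a constant multiple of $Mf$. Here $F_0$ is independent of $M$ and $\varsigma=O(M^{-1})$. By Eq.~(\ref{red}), the average of $R$ over the periods is also $O(M^{-1})$. Furthermore, $X=\phi\langle0|+O(M^{-1})$ and Eq.~(\ref{empty}) give $\overline{\|\sigma-\phi\varrho\phi\|_1}=O(M^{-1})$. Hence, uniformly in $|g|\le1$,
\begin{equation}
\overline{|\Tr\phi\varrho\phi\,e^{\ii k\cdot x}g|^2}=O\big(\sqrt{M^{-1}\ln M}\,\big).\label{mix}
\end{equation}
Finally, $\|\varrho-\phi\varrho\phi\|_1^2\le4\av{(1-\phi)^2}$, whose time average is at most $C\varepsilon$ by Eq.~(\ref{good}). Letting $T\to\infty$ and then $\varepsilon\to0$ proves Eq.~(\ref{T2a}).

\subsection{Momentum and photon number}

Put $y=p_1/M$. Next to a factor $\phi$, Eq.~(\ref{bsmall}) lets us replace $a$ by $A$. Equation~(\ref{mix}) then removes the terms of $A^\dagger A$ and $L^\dagger A$ that involve two different atoms. On the support of $\phi$, $f(p_1)=-\eta/(2\omega My)+O(M^{-2})$. Therefore
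\begin{align}
2\kappa M^2\av{\phi^2n}&=Nc\av{\phi^2y^{-2}}+o(1),\label{nloc}\\
-\kappa M\av V&=2N\omega c\av{\phi^2y^{-1}}+o(1)+r_\varepsilon,\label{Vloc}
\end{align}
where $o(1)$ refers to the time average of the modulus. The remainder $r_\varepsilon$ comes from $\av{(1-\phi^2)L^\dagger a}$. By Cauchy--Schwarz and Eqs.~(\ref{empty}) and (\ref{good}), $\overline{|r_\varepsilon|}\le C\sqrt\varepsilon$.

Rescale time as $\theta=t/T\in[0,1]$, and let $m_1(\theta)=\av y$ and $m_2(\theta)=\av{y^2}$. By Eq.~(\ref{apriori}), the joint distributions of $(\theta,p_1/M,\dots,p_N/M)$, with $\theta$ uniform, are tight. By Eq.~(\ref{balP}), $m_1$ is nondecreasing up to $O(M^{-1})$. We can thus pass to a subsequence along which both converge. Let $\mathbb E$ be the limiting expectation at given $\theta$. By Eq.~(\ref{good}), the limit has no weight where some $p_j/M=0$.

We insert Eqs.~(\ref{nloc}) and (\ref{Vloc}) in the balance laws (\ref{balP}) and (\ref{balK}), use $n\ge\phi^2n$ and $M^3=3cT$, and let $\varepsilon\to0$. The limiting moments obey
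\begin{equation}
dm_1\ge\tfrac13\,\mathbb Ey^{-2}\,d\theta,\qquad
m_2(\theta)=\tfrac23\int_0^\theta\mathbb Ey^{-1}\,d\theta' .\label{lim}
\end{equation}
The first relation follows from Fatou's lemma. It makes $y^{-1}$ integrable, so the second follows by dominated convergence. Equation~(\ref{apriori}) also gives $m_1=\mathbb Ey$ and $\mathbb Ey^2\le m_2\le C\theta^{2/3}$ for almost every $\theta$.

These relations have only one solution. Let $U=\int_0^\theta(\mathbb Ey^{-2})^{1/2}d\theta'$. Then $m_2\le2U/3$ and $(U')^2\ge1/m_2\ge3/(2U)$, so $U\ge\frac32\theta^{2/3}$. By Cauchy--Schwarz,
\begin{equation}
m_1\ge U^2/(3\theta)\ge\tfrac34\theta^{1/3}.
\end{equation}
For $m>0$ and $y\ne0$ we have
\begin{equation}
\frac{y-m}{y^2}\le\frac{y-m}{m^2}+\frac{(y-m)^2}{4m^3},
\end{equation}
since the two sides differ by $(y-m)^2(y+2m)^2/(4m^3y^2)$. The quantity $v=m_2-m_1^2\ge\mathbb E(y-m_1)^2$ therefore satisfies
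\begin{equation}
dv\le\frac23\,\mathbb E\frac{y-m_1}{y^2}\,d\theta\le\frac{v\,d\theta}{6m_1^3}\le\frac{32}{81}\,\frac{v}{\theta}\,d\theta .
\end{equation}
So $v\,\theta^{-32/81}$ is nonincreasing. It tends to zero as $\theta\to0$, because $v\le C\theta^{2/3}$. Hence $v=0$ and $y=\sqrt{m_2}$ almost surely. Equation~(\ref{lim}) becomes $m_2'=2/(3\sqrt{m_2})$, whose solution gives $y=\theta^{1/3}$.

The limit does not depend on the subsequence. For every $\theta\in(0,1]$ we have $m_2\to\theta^{2/3}$ and, by monotonicity, $\liminf m_1\ge\theta^{1/3}$. Thus $\av{(y-\theta^{1/3})^2}\to0$. At $\theta=1$ this is Eq.~(\ref{T2b}).

It remains to treat the light. Since $2\kappa n_\infty=N\partial_t\bar p$, Eqs.~(\ref{balP}) and (\ref{T2b}) give $\overline{\av n}/\overline{n_\infty}\to1$. By Eq.~(\ref{nloc}), $\av{\phi^2n}$ equals $u(\theta^{1/3})^{2N}n_\infty$ up to an error whose mean modulus is $o(\overline{n_\infty})$. The factor $u^{2N}$ equals one except for $\theta<\varepsilon^3$, and this interval carries a fraction $\varepsilon$ of $\overline{n_\infty}$. Consequently,
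\begin{align}
\overline{\av{(1-\phi^2)n}}&\le(\varepsilon+o(1))\,\overline{n_\infty},\nonumber\\
\overline{|\av n-n_\infty|}&\le(2\varepsilon+o(1))\,\overline{n_\infty}.
\end{align}
For the mean field, write $\alpha=\av{\phi^2a}+\av{(1-\phi^2)a}$. The first term has mean square $o(M^{-2})=o(\overline{n_\infty})$ by Eqs.~(\ref{bsmall}) and (\ref{mix}). The squared modulus of the second is at most $\av{(1-\phi^2)n}$. Letting $\varepsilon\to0$ gives Eq.~(\ref{T2c}) and completes the proof.

\section{Summary}

We have determined the long-time fate of bosons in a lossy cavity pumped by a travelling wave, without a mean-field or cumulant approximation. The spatial-temporal lattice does not survive in the fluctuation indefinitely, and collective emission ends in the other two phases as well. The positions become independent and uniform, and the photon number follows $n_\infty\propto Nt^{-2/3}$ without oscillation. The momentum keeps the exponent $1/3$ of the collective recoil laser, but is smaller than the bunched value (\ref{carl}) by a factor $N^{1/3}$. The limit is independent of the detuning and of the initial state.

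These results concern long times at fixed $N$. They do not contradict the pulse trains computed over a finite number of cycles in Refs.~\cite{Zhang,Nie}; they show that such trains are transient. For the atom numbers considered there, the bound (\ref{thm1}) lies far beyond experimental times, and we do not claim that its dependence on $N$ is optimal. Except for Eq.~(\ref{T2b}), our statements are averaged over time, so revivals occupying a vanishing fraction of the time are not excluded. Finding the sharp melting time of each phase at general coupling is a natural next step.

\begin{thebibliography}{99}
\bibitem{Ritsch} H. Ritsch, P. Domokos, F. Brennecke, and T. Esslinger, Rev. Mod. Phys. \textbf{85}, 553 (2013).
\bibitem{Mivehvar} F. Mivehvar, F. Piazza, T. Donner, and H. Ritsch, Adv. Phys. \textbf{70}, 1 (2021).
\bibitem{Kongkhambut} P. Kongkhambut, J. Skulte, L. Mathey, J. G. Cosme, A. Hemmerich, and H. Ke{\ss}ler, Science \textbf{377}, 670 (2022).
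\bibitem{Bonifacio} R. Bonifacio and L. De Salvo, Nucl. Instrum. Methods Phys. Res. A \textbf{341}, 360 (1994).
\bibitem{Kruse} D. Kruse, C. von Cube, C. Zimmermann, and Ph. W. Courteille, Phys. Rev. Lett. \textbf{91}, 183601 (2003).
\bibitem{Piovella} N. Piovella, M. Gatelli, and R. Bonifacio, Opt. Commun. \textbf{194}, 167 (2001).
\bibitem{ZhengCooper} W. Zheng and N. R. Cooper, Phys. Rev. Lett. \textbf{117}, 175302 (2016).
\bibitem{Halati} C.-M. Halati, A. Sheikhan, H. Ritsch, and C. Kollath, Phys. Rev. Lett. \textbf{125}, 093604 (2020).
\bibitem{Bezvershenko} A. V. Bezvershenko, C.-M. Halati, A. Sheikhan, C. Kollath, and A. Rosch, Phys. Rev. Lett. \textbf{127}, 173606 (2021).
\bibitem{Orso} G. Orso, J. Zakrzewski, and P. Deuar, arXiv:2312.10502.
\bibitem{Nguyen} H. Nguyen and D. R. Reichman, arXiv:2610.27589.
\bibitem{Jaeger} S. B. J\"ager, T. Schmit, G. Morigi, M. J. Holland, and R. Betzholz, Phys. Rev. Lett. \textbf{129}, 063601 (2022).
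\bibitem{Schmit} T. Schmit, C.-M. Halati, T. Donner, G. Morigi, and S. B. J\"ager, arXiv:2508.07853.
\bibitem{Zhang} Z. Zhang, D. Dreon, T. Esslinger, D. Jaksch, B. Buca, and T. Donner, arXiv:2205.01461.
\bibitem{Nie} X. Nie and W. Zheng, arXiv:2411.04687.
\bibitem{Mourre} E. Mourre, Commun. Math. Phys. \textbf{78}, 391 (1981).
\bibitem{Spohn} H. Spohn, J. Math. Phys. \textbf{19}, 1227 (1978).
\bibitem{WY} E. P. Wigner and M. M. Yanase, Proc. Natl. Acad. Sci. USA \textbf{49}, 910 (1963).
\bibitem{KT} M. J. Kastoryano and K. Temme, J. Math. Phys. \textbf{54}, 052202 (2013).
\bibitem{GPV} M. Z. Guo, G. C. Papanicolaou, and S. R. S. Varadhan, Commun. Math. Phys. \textbf{118}, 31 (1988).
\end{thebibliography}

\end{document}
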